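\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\pos}[1]{\left(#1\right)_{+}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{A Short Proof of a Better-than-$2$ Approximation for $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrka, Guo, Hu, Li, Shin, Vajanopath, Wan, and Wang~\cite{BGH26b} recently obtained a randomized $1.9999$-approximation for metric $k$-median. We give a much shorter proof of their theorem, with ratio $63/32+\varepsilon\approx1.969+\varepsilon$. We round the standard LP relaxation to $k+O(1)$ facilities and remove the surplus with the reduction of Li and Svensson~\cite{LS16}. The rounding and its analysis are elementary and self-contained.

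The simplification has two sources. First, earlier algorithms of this kind begin by moving the LP solution onto a constant grid. We show that it suffices to merge each tiny ball holding almost a unit of opening into a single facility. Second, we use distance-dependent closing probabilities, as in the $(1+2/e+\varepsilon)$-approximation of OpenAI~\cite{Ope26a}, but control the potential by a short estimate for one facility at a time. This removes the need for the second rounding algorithm of~\cite{BGH26b} and for the comparison inequality of~\cite{Ope26a}.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of metric $k$-median consists of finite sets $C$ of clients and $F$ of facilities, lying in a metric space with distance $d$, together with an integer $k\ge1$. A solution is a set $O\subseteq F$ with $|O|\le k$, and its cost is
\[
 \cost(O)=\sum_{j\in C}d(j,O),
\]
where $d(j,O)$ is the distance from $j$ to the closest member of $O$. We write $\OPT$ for the least cost of a solution. Several polynomial-time algorithms with ratio below $2$ appeared in 2026, each with a long analysis. The purpose of this paper is to give one with a short analysis.

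Sections~\ref{sec:previous}--\ref{sec:related} place our result among the known ones. Section~\ref{sec:overview} explains the proof and says where each of its ingredients comes from.

\subsection{Previous results}\label{sec:previous}

\paragraph{Down to factor $2$.}
Constant ratios were obtained by LP rounding~\cite{CGTS02}, by the primal-dual method~\cite{JV01}, and by local search~\cite{AGK04}, the last giving $3+\varepsilon$. Li and Svensson~\cite{LS16} went below $3$ by showing that a constant number of surplus facilities can be removed at almost no cost. Cohen-Addad, Grandoni, Lee, Schwiegelshohn, and Svensson~\cite{CGL25} reached $2+\varepsilon$. Byrka, Guo, Hu, Li, Wan, and Wang~\cite{BGH26a} matched this ratio with the iterative randomized rounding on which the present paper is based.

\paragraph{Below factor $2$.}
The $1.9999$-approximation of~\cite{BGH26b} has four components:
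\begin{itemize}[itemsep=0pt]
\item a preprocessing that makes all openings multiples of a constant;
\item an analysis of iterative rounding that beats $2$ for clients whose distances are dispersed;
\item a conversion of that rounding into one that opens $k+O(1)$ facilities;
\item a second rounding algorithm for clients whose distances are nearly equal.
\end{itemize}
A manuscript of OpenAI~\cite{Ope26a} obtains $1+2/e+\varepsilon$ deterministically. It also starts by moving the openings onto a constant grid, and then rounds in batches. Its cost analysis rests on a comparison inequality whose scalar estimates are verified by polynomial certificates. Two other results follow the approach of~\cite{CGL25}: the two-part $1.95$-approximation of Buhai et al.~\cite{BCF26a,BCF26b}, and a $(2-\sigma)$-approximation, for an absolute constant $\sigma>0$, in a second OpenAI manuscript~\cite{Ope26b}.

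\paragraph{Hardness of approximation.}
No ratio below $1+2/e\approx1.736$ is possible unless $\mathrm P=\mathrm{NP}$; see~\cite{JMS02} and~\cite[Section~1]{Ope26a}.

\subsection{Our results}\label{sec:results}

Throughout the paper, $\alpha:=63/32=1.96875$.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm for metric $k$-median that always returns at most $k$ facilities and has expected cost at most $(\alpha+\varepsilon)\,\OPT$.
\end{theorem}

Taking $\varepsilon=10^{-3}$ gives ratio $1.97$, and hence the main theorem of~\cite{BGH26b} (Theorem~1.1 there). We also recover their bound on the integrality gap with a constant surplus. Let $\LP$ be the value of the standard relaxation~\eqref{eq:lp}.

\begin{theorem}\label{thm:pseudo}
For every fixed $\varepsilon\in(0,1/2)$, there is an algorithm with polynomial expected running time that always returns $k+O(\varepsilon^{-6}\log(1/\varepsilon))$ facilities of cost at most $(\alpha+\varepsilon)\,\LP$.
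\end{theorem}

Our ratio is weaker than those of~\cite{Ope26a,BCF26a,BCF26b}. The contribution is the proof, and the constants were chosen to keep it short.

\subsection{Further related work}\label{sec:related}

Hajiaghayi, Mahdian, and Mirrokni~\cite{HMM26} apply the analysis of~\cite{Ope26a} to uncapacitated facility location, opening one facility at a time. Their problem has no cardinality constraint, and they retain the comparison inequality. The paper~\cite{BGH26b} also contains results for Euclidean metrics, which we do not address.

\subsection{Overview of the techniques}\label{sec:overview}

\paragraph{The algorithm in brief.}
We solve the LP and merge a few tiny balls. We then repeatedly open a random facility, the \emph{pivot}, and close a random set of fractional facilities near it, until the solution is integral. Finally we apply the reduction of~\cite{LS16}.

\paragraph{Keeping the surplus constant.}
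We use the device of~\cite[Section~6]{BGH26b}. Large sets of facilities to be closed are cut into pieces of bounded mass. Operations that raise the total opening are slowed down by a factor $1-\eta$. An exponential of the total opening is then a supermartingale.

\paragraph{Paying for the bias without a grid.}
In~\cite{BGH26b} the bias costs a client a factor $1+\eta$ in every iteration that touches its support. The grid is there to bound the number of such iterations. We instead charge the bias \emph{additively} to the mass that gets closed. If client $j$ is fractionally served within radius $r_j$, the total charge is $O(\eta L_j)$, where
\[
 L_j=r_j\sum_i x_{ij}(1-y_i).
\]
This is negligible unless the fractional cost of $j$ is far below $r_j$. In that case nearly all of its mass lies in a tiny ball. Once the ball is merged into one facility, that facility has $y_i$ close to $1$, and $L_j$ is small again. The balls are selected by standard filtering, in the manner of~\cite{CGTS02,CL12}.

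\paragraph{Getting below $2$.}
Consider a client whose support is spread over many facilities at distance $1$. In~\cite{BGH26a}, pivots at distance $3$ may close the whole support at once, at the same rate at which it is opened. This gives expected cost $2$. The remedy of~\cite{Ope26a} is to let the closing probability fall off gradually with distance. A pivot that closes the whole support must then be closer, while a pivot that closes only part of it leaves the rest a chance to open.

The form of our potential comes from the same line of work. It extends the potential of~\cite{BGH26a}, is minimized over subsets as in~\cite{BGH26b}, and has a coefficient that depends on the surviving mass as in~\cite{Ope26a,HMM26}. Several steps of Section~\ref{sec:cost} have direct counterparts in the account of OpenAI's analysis in~\cite[Section~3]{HMM26}. These are the cap on the backup distance, the two bounds of Lemma~\ref{lem:pivot}, the way they are mixed, and the estimate~\eqref{eq:amgm}. We prove them here for our setting, in which facilities are closed outright and in pieces.

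The new step is Lemma~\ref{lem:key}. The comparison inequality of~\cite[Theorem~4.1]{Ope26a} transfers charges between different facilities of the support. With a closing probability that is linear in the \emph{reciprocal} of the distance, and with $63/32$ as the target, each facility can be handled by itself in a few lines.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:pre} gives the preprocessing. Section~\ref{sec:round} describes the rounding and bounds the number of open facilities. Section~\ref{sec:cost} bounds the connection cost, and Section~\ref{sec:final} proves Theorems~\ref{thm:main} and~\ref{thm:pseudo}.

\section{Preliminaries}\label{sec:prelim}

Distances are rational and $C\neq\varnothing$. We keep one facility per location, so distinct facilities are at positive distance. Let $n=|F|$, $\pos{t}=\max\{t,0\}$, and $\ball(j,t)=\{i\in F:d(i,j)\le t\}$. For a vector $y$ indexed by $F$, let $y(S)=\sum_{i\in S}y_i$.

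\paragraph{LP relaxation.}
The standard relaxation is
\begin{equation}\label{eq:lp}
 \min\sum_{i\in F,\,j\in C}d(i,j)x_{ij}\quad\text{s.t.}\quad
 \sum_{i\in F}x_{ij}=1\ \ \forall j,\qquad
 0\le x_{ij}\le y_i\le1\ \ \forall i,j,\qquad y(F)\le k.
\end{equation}
For a feasible solution $(x,y)$ and a client $j$, the \emph{support} of $j$ is $F_j=\{i:x_{ij}>0\}$. The \emph{fractional cost}, \emph{radius}, and \emph{exposure} of $j$ are
\[
 V_j=\sum_i x_{ij}d(i,j),\qquad
 r_j=\max_{i\in F_j}d(i,j),\qquad
 L_j=r_j\sum_i x_{ij}(1-y_i).
\]

\paragraph{Removing a constant surplus.}
We use the following reduction.

\begin{theorem}[Li and Svensson {\cite[Theorem~4]{LS16}}]\label{thm:LS}
Fix $\gamma>1$, $\tau>0$, and an integer $s\ge1$. Suppose that an algorithm $\mathcal A$ returns, on every $k$-median instance, at most $k+s$ facilities of cost at most $\gamma\,\OPT$. Then there is an algorithm that returns at most $k$ facilities of cost at most $(\gamma+\tau)\,\OPT$. It uses $\mathcal A$ as a subroutine, and its running time is $(|C|+|F|)^{O(s/\tau)}$ times that of $\mathcal A$.
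\end{theorem}

The only other algorithmic result we cite, besides polynomial-time linear programming, is the deterministic $6$-approximation of~\cite{JV01}. It serves only to turn expected running time into worst-case running time.

\section{Preprocessing}\label{sec:pre}

\begin{theorem}\label{thm:pre}
Let $0<\varepsilon\le1/12$ be rational. In polynomial expected time one can compute an optimal solution $(x,y)$ of~\eqref{eq:lp} and a random feasible solution $(x',y')$ such that, for every client $j$,
\[
 \E[V'_j]\le\frac{V_j}{1-6\varepsilon}
 \qquad\text{and, in every outcome,}\qquad
 L'_j\le\frac{2V_j}{\varepsilon^2}.
\]
Primed quantities refer to $(x',y')$.
\end{theorem}

\subsection{Algorithm}

Take an optimal solution in which every client uses its nearest unit of opening. Then $r_j$ is the least $t$ with $y(\ball(j,t))\ge1$, and $x_{ij}=y_i$ whenever $d(i,j)<r_j$. The first fact implies $|r_j-r_{j'}|\le d(j,j')$ for all clients $j,j'$.

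Call a client $j$ \emph{concentrated} if $V_j<\varepsilon^2r_j$. For such a client let $G_j=\ball(j,\varepsilon r_j)$. Markov's inequality and the minimality of $r_j$ give
\begin{equation}\label{eq:half}
 \tfrac12<y\bigl(\ball(j,2\varepsilon^2r_j)\bigr)\le y(G_j)<1.
\end{equation}
Choose a maximal set $J$ of concentrated clients whose balls $G_c$, $c\in J$, are pairwise disjoint. For each $c\in J$, pick $h_c\in G_c$ at random, choosing $i$ with probability $y_i/y(G_c)$. Move all opening and all assignments in $G_c$ to $h_c$:
\[
 y'_{h_c}=y(G_c),\qquad x'_{h_cj}=\sum_{i\in G_c}x_{ij}\quad(j\in C).
\]
The other variables of $G_c$ become $0$, and nothing changes outside these balls. The resulting solution $(x',y')$ is feasible.

\subsection{Analysis}

\begin{lemma}\label{lem:move}
Every client $j$ has $r'_j\le2r_j$ and $\E[V'_j]\le V_j/(1-6\varepsilon)$.
\end{lemma}

\begin{proof}
Let $c\in J$ be such that $G_c$ meets $F_j$. Then $r_c\le r_j+d(j,c)\le2r_j+\varepsilon r_c$, so $r_c\le3r_j$. Hence $G_c$ has diameter at most $6\varepsilon r_j$, which gives the first claim.

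If $x_{ij}=y_i$ for all $i\in G_c$, then merging $G_c$ leaves the expected cost of $j$ unchanged. Otherwise some facility of $G_c$ is at distance at least $r_j$ from $j$, so all of them are at distance at least $(1-6\varepsilon)r_j$. Moving an assignment by at most $6\varepsilon r_j$ then multiplies its cost by at most $1/(1-6\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:inside}
For every concentrated client $j$ there is $c\in J$ with $\ball(j,\varepsilon r_j/4)\subseteq G_c$.
\end{lemma}

\begin{proof}
By maximality, $G_j$ meets $G_c$ for some $c\in J$. Thus $|r_j-r_c|\le d(j,c)\le\varepsilon(r_j+r_c)$, so $r_j$ and $r_c$ are within a factor $2$ of each other. Since $3\varepsilon+4\varepsilon^2\le1/2$, both $\ball(j,2\varepsilon^2r_j)$ and $\ball(c,2\varepsilon^2r_c)$ lie in $\ball(j,r_j/2)$, whose opening is less than $1$. By~\eqref{eq:half} the two small balls intersect. Therefore $d(j,c)\le6\varepsilon^2r_c\le\varepsilon r_c/2$. As also $\varepsilon r_j/4\le\varepsilon r_c/2$, the lemma follows.
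\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
It remains to bound the exposure. If $j$ is not concentrated, then $L'_j\le r'_j\le2r_j\le2V_j/\varepsilon^2$. Otherwise take $c$ from Lemma~\ref{lem:inside} and let $h=h_c$. Markov's inequality gives $1-x'_{hj}\le4V_j/(\varepsilon r_j)$. Since $y'_h\ge x'_{hj}$,
\[
 L'_j\le r'_j\Bigl((1-y'_h)+\sum_{i\ne h}x'_{ij}\Bigr)
 \le4r_j(1-x'_{hj})\le\frac{16V_j}{\varepsilon}\le\frac{2V_j}{\varepsilon^2}.\qedhere
\]
\end{proof}

\section{Iterative Rounding with \texorpdfstring{$k+O(1)$}{k+O(1)} Open Facilities}\label{sec:round}

\begin{theorem}\label{thm:round}
Let $(x,y)$ be any feasible solution of~\eqref{eq:lp}, and let $0<\eta\le1/2$ be rational. Algorithm~\ref{alg:round} runs in polynomial expected time and returns a set $O$ such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\Pr[\,|O|\ge k+s\,]\le e^{-\eta^2s/8}$ for every $s\ge0$;
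\item $\E[d(j,O)]\le\alpha V_j+8\eta L_j$ for every client $j$.
\end{enumerate}
\end{theorem}

We prove part~(a) in this section and part~(b) in the next.

\subsection{Algorithm}

The algorithm maintains a vector $z$, initially equal to $y$. A facility $i$ is \emph{open} if $z_i=1$, \emph{closed} if $z_i=0$, and \emph{fractional} otherwise. A fractional facility always has $z_i=y_i$.

\paragraph{Closing probabilities.}
Let $p_{qi}=0$ if $q=i$ or if $i$ is closed. For all other pairs let
\[
 p_{qi}=\min\Bigl\{1,\ 4\Bigl(\frac{\rho_i}{d(q,i)}-1\Bigr)_{+}\Bigr\},
\]
where $\rho_i$ is the least nonnegative number for which
\begin{equation}\label{eq:norm}
 \sum_{q}z_qp_{qi}=1-z_i.
\end{equation}
As a function of $\rho_i$, the left side is continuous, piecewise linear, and nondecreasing from $0$ to $z(F)-z_i$. So $\rho_i$ exists, and is easy to compute, whenever $z(F)\ge1$. For $q\ne i$ with $i$ not closed, the definition gives
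\begin{equation}\label{eq:taper}
 p_{qi}>0\ \Longrightarrow\ \Bigl(1+\frac{p_{qi}}4\Bigr)d(q,i)\le\rho_i,
 \qquad
 p_{qi}<1\ \Longrightarrow\ \Bigl(1+\frac{p_{qi}}4\Bigr)d(q,i)\ge\rho_i.
\end{equation}

\paragraph{Operations.}
The \emph{operation} $(q,S)$ opens the pivot $q$, if it is not yet open, and closes all facilities of $S\subseteq F\setminus\{q\}$. Its \emph{imbalance} $\beta=1-z_q-z(S)$ is the resulting change of $z(F)$. Its \emph{weight} is $\omega=1-\eta$ if $\beta>0$, and $\omega=1$ otherwise.

Let $D=2/\eta\ge4$. To \emph{cut} a set $Q\subseteq F\setminus\{q\}$, scan it in a fixed order and start a new piece whenever the $z$-mass of the current piece reaches $D$. This gives pieces $Q_1,\dots,Q_t$ with $1\le t\le n$. The first $t-1$ pieces have mass in $[D,D+1)$. The last has mass below $D$ and may be empty.

\begin{algorithm}[ht]
\caption{Iterative rounding}\label{alg:round}
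\begin{algorithmic}[1]
\State $z\gets y$
\While{$z$ is not integral}
 \State compute the probabilities $p_{qi}$ for the current $z$
 \State choose $q\in F$ and $\ell\in\{1,\dots,n\}$ independently and uniformly
 \State put each facility $i$ into $Q$ independently with probability $p_{qi}$; cut $Q$ into $Q_1,\dots,Q_t$
 \State if $\ell\le t$, perform the operation $(q,Q_\ell)$ with probability $z_q\,\omega(q,Q_\ell)$
\EndWhile
\State \Return $O=\{i:z_i=1\}$
\end{algorithmic}
\end{algorithm}

An open facility $i$ has $\rho_i=0$, so it is never closed. A closed facility is never opened. The condition $z(F)\ge1$ holds initially by feasibility, and after the first operation because some facility is open.

For a fixed state $z$ and a function $f$ on operations, write
\[
 \tot{f}=\sum_{q:\,z_q>0}z_q\,\E_Q\Bigl[\sum_{\ell=1}^{t}f(q,Q_\ell)\Bigr].
\]
If each operation changes some quantity by $f$, then one iteration changes that quantity by $\tot{\omega f}/n^2$ in expectation.

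\subsection{Analysis of the Number of Open Facilities}

\begin{lemma}\label{lem:term}
The expected number of iterations is at most $2n^3$. Each facility $i$ with $y_i>0$ ends up closed with probability at most $2(1-y_i)$.
\end{lemma}

\begin{proof}
Let $i$ be fractional. By~\eqref{eq:norm}, $\tot{\mathbf 1_{i\in S}}=1-y_i$, and clearly $\tot{\mathbf 1_{q=i}}\ge y_i$. Since $\omega\ge1/2$, each iteration makes $i$ integral with probability at least $1/(2n^2)$. So $i$ stays fractional for at most $2n^2$ iterations in expectation. Each of these closes $i$ with probability at most $(1-y_i)/n^2$. Both claims follow.
\end{proof}

All probabilities in the algorithm are rational numbers of polynomial length. Lemma~\ref{lem:term} therefore gives the running time in Theorem~\ref{thm:round}.

\begin{proof}[Proof of Theorem~\ref{thm:round}(a)]
Fix a state, and let $I^+=\tot{\pos{\beta}}$ and $I^-=\tot{\pos{-\beta}}$. By~\eqref{eq:norm},
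\[
 I^+-I^-=\sum_qz_q(1-z_q)\,\E_Q[t]-\sum_iz_i(1-z_i)
 \le\sum_qz_q\,\E_Q[t-1]\le\frac{I^-}{D-1}.
\]
The last step holds because each of the first $t-1$ pieces has $\beta\le1-D$. Hence
\[
 (1-\eta)I^+\le\frac{D-2}{D}\cdot\frac{D}{D-1}\,I^-\le e^{-1/D}I^-.
\]
Let $\lambda=1/(2D^2)=\eta^2/8$, so that $\lambda(D+2)\le1/D$. Using $e^{\lambda\beta}-1\le\lambda\beta e^{\lambda\beta}$ and $-D-1\le\beta\le1$, we get
\[
 \tot{\omega(e^{\lambda\beta}-1)}\le\lambda\bigl(e^{\lambda}(1-\eta)I^+-e^{-\lambda(D+1)}I^-\bigr)\le0.
\]
Thus $e^{\lambda z(F)}$ is a bounded supermartingale. Optional stopping gives $\E[e^{\lambda|O|}]\le e^{\lambda k}$, and Markov's inequality finishes the proof.
\end{proof}

\section{Analysis of the Connection Cost}\label{sec:cost}

Fix a client $j$, and write $x_i=x_{ij}$, $d_i=d(i,j)$, and $r=r_j$. The vector $x$ never changes, and $x_i\le z_i$ as long as $i$ is not closed.

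\subsection{The Potential Function}

Let $b$ be the minimum of $4r$ and the distance from $j$ to the nearest open facility, with $b=4r$ if none is open. For $U\subseteq F_j$ define
\[
 V(U)=\sum_{i\in U}x_id_i,\qquad
 \Phi(U,b)=\bigl(1-x(U)\bigr)b+\Bigl(\alpha-\frac{1-x(U)}4\Bigr)V(U).
\]
The \emph{potential} $P$ is the minimum of $\Phi(U,b)$ over all $U\subseteq F_j$ that contain no closed facility. The choice $U=\varnothing$ shows that $P\le b$, so $0\le P\le4r$.

\begin{lemma}\label{lem:ends}
Initially $P\le\alpha V_j$. At termination $P\ge d(j,O)$.
\end{lemma}

\begin{proof}
For the first claim take $U=F_j$.

For the second, we first check that $d(j,O)\le4r$. This is clear if no facility of $F_j$ is ever closed. Otherwise consider the first operation that closes some $i\in F_j$. Just before it, the other facilities of $F_j$ lie within distance $2r$ of $i$ and have total opening at least $1-x_i\ge1-z_i$. Hence $\rho_i\le\frac54\cdot2r$. By~\eqref{eq:taper} the pivot, which stays open, is within distance $r+\rho_i\le4r$ of $j$.

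So $b=d(j,O)$ at termination. At that point every candidate $U$ consists of open facilities, which have $d_i\ge b$. Thus $\Phi(U,b)\ge(1-x(U))b+V(U)\ge b$.
\end{proof}

Let $\Delta=\Delta(q,S)$ be the change of $P$ under the operation $(q,S)$. The main step is to show that $P$ would be a supermartingale if all weights were equal.

\begin{lemma}[Main lemma]\label{lem:drift}
In every state, $\tot{\Delta}\le0$.
\end{lemma}

\subsection{The Effect of One Pivot}

Fix a state and a set $U$ attaining $P$. Write
\[
 u=1-x(U),\qquad a=\alpha-\frac u4\in[1,2],\qquad V=V(U),\qquad V_{-i}=V-x_id_i,
\]
so that $P=ub+aV$. An operation with pivot $q$ replaces $b$ by $b_q=\min\{b,d_q\}$. Expanding the definition of $\Phi$ gives, for any $S\subseteq F$ and any $b'$,
\begin{equation}\label{eq:expand}
 \Phi(U\setminus S,b')-P=u(b'-b)+\sum_{i\in U\cap S}x_i\Bigl(b'-ad_i-\frac{V(U\setminus S)}4\Bigr).
\end{equation}
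For $S=\{i\}$ and $b'=b$ the left side is nonnegative, by the choice of $U$. Therefore
\begin{equation}\label{eq:min}
 b\ge ad_i\ge d_i\qquad\text{for all }i\in U.
\end{equation}
Since $U\setminus S$ is a candidate after the operation $(q,S)$, equation~\eqref{eq:expand} also gives
\begin{equation}\label{eq:oneop}
 \Delta(q,S)\le\sum_{i\in U\cap S}x_i\Bigl(b_q-ad_i-\frac{V(U\setminus S)}4\Bigr)\le4r\,x(S).
\end{equation}

\begin{lemma}\label{lem:pivot}
For a facility $q$ that is not closed, let $\delta_q=\E_Q\bigl[\sum_{\ell}\Delta(q,Q_\ell)\bigr]$. Then
\begin{equation}\label{eq:out}
 \delta_q\le\sum_{i\in U}x_ip_{qi}e_{qi},
 \qquad\text{where}\quad
 e_{qi}=b_q-ad_i-\frac{V_{-i}}4+\frac{p_{qi}(V_{-i}+d_i)}8.
\end{equation}
If $q\in U$, then also
\begin{equation}\label{eq:in}
 \delta_q\le d_q-P-\sum_{i\in U\setminus\{q\}}x_i(1-p_{qi})\pos{d_q-ad_i}.
\end{equation}
\end{lemma}

\begin{proof}
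Sum~\eqref{eq:oneop} over the pieces of $Q$. Since $V(U\setminus Q_\ell)\ge V(U\setminus Q)$,
\[
 \sum_\ell\Delta(q,Q_\ell)\le\sum_{i\in U\cap Q}x_i(b_q-ad_i)-\frac14\,x(U\cap Q)\,V(U\setminus Q).
\]
Write $p_i=p_{qi}$. By independence and $p_ip_s\le(p_i^2+p_s^2)/2$,
\begin{equation}\label{eq:amgm}
 \E_Q\bigl[x(U\cap Q)V(U\setminus Q)\bigr]
 =\sum_{\substack{i,s\in U\\ i\ne s}}x_ix_sd_s\,p_i(1-p_s)
 \ge\sum_{i\in U}x_i\Bigl(p_iV_{-i}-\frac{p_i^2(V_{-i}+d_i)}2\Bigr).
\end{equation}
This proves~\eqref{eq:out}.

Now let $q\in U$, so that $b_q=d_q$ by~\eqref{eq:min}. After the operation $(q,Q_\ell)$, use the candidate $U'=\{i\in U\setminus Q_\ell:ad_i<d_q\}$. Since $x(U')\le x(U)$, we have $\Phi(U',d_q)\le(1-x(U'))d_q+aV(U')$. Hence
\[
 \Delta(q,Q_\ell)\le-g+\sum_{i\in U\cap Q_\ell}x_i\pos{d_q-ad_i},
 \qquad\text{where}\quad g=P-d_q+\sum_{i\in U}x_i\pos{d_q-ad_i}.
\]
Removing the positive parts shows that $g\ge u(b-d_q)\ge0$. So, when summing over the $t\ge1$ pieces, we may count $-g$ only once. Taking expectations gives~\eqref{eq:in}.
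\end{proof}

\subsection{Bounding the Drift}

Let $w_q=z_q-x_q$ for $q\in U$ and $w_q=z_q$ otherwise. These numbers are nonnegative. In $\tot{\Delta}=\sum_qz_q\delta_q$, apply~\eqref{eq:in} with weight $x_q$ for $q\in U$, and apply~\eqref{eq:out} with weight $w_q$ for all $q$. Grouping the terms by $i$ gives
\begin{equation}\label{eq:grouped}
 \tot{\Delta}\le V-(1-u)P+\sum_{i\in U}x_i\Bigl(\sum_qw_qp_{qi}e_{qi}-H_i\Bigr),
\end{equation}
where $H_i=\sum_{s\in U\setminus\{i\}}x_s(1-p_{si})\pos{d_s-ad_i}$. We bound each bracket separately.

\begin{lemma}\label{lem:key}
For every $i\in U$,
\[
 \sum_qw_qp_{qi}e_{qi}-H_i\le u\Bigl(b-ad_i+\frac{d_i}8\Bigr)+\frac34V+\Bigl(\frac{35}{16}-a\Bigr)d_i.
\]
\end{lemma}

\begin{proof}
Let $W=\sum_{s\in U\setminus\{i\}}x_s(1-p_{si})\in[0,1]$ and $\sigma=\max\{\rho_i-d_i,\ V_{-i}\}$. By~\eqref{eq:norm} and $z_i\ge x_i$,
\[
 \sum_qw_qp_{qi}=1-z_i-\sum_{s\in U\setminus\{i\}}x_sp_{si}\le u+W.
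\]
We claim that every $q$ with $p_{qi}>0$ satisfies
\begin{equation}\label{eq:two}
 e_{qi}\le b-ad_i+\frac{d_i}8
 \qquad\text{and}\qquad
 e_{qi}\le\sigma+(2-a)d_i-\frac{V_{-i}}4.
\end{equation}
The first bound is immediate from $b_q\le b$. For the second, $b_q\le d_i+d(q,i)$, so it suffices to show
\[
 d(q,i)+\frac{p_{qi}(V_{-i}+d_i)}8\le\sigma+d_i.
\]
If $d(q,i)\ge(V_{-i}+d_i)/2$, the left side is at most $(1+p_{qi}/4)\,d(q,i)\le\rho_i$ by~\eqref{eq:taper}. Otherwise it is at most $V_{-i}+d_i$. This proves the claim.

Both right sides in~\eqref{eq:two} are nonnegative, the first by~\eqref{eq:min}. We may therefore use the first with weight $u$ and the second with weight $W$:
\[
 \sum_qw_qp_{qi}e_{qi}\le u\Bigl(b-ad_i+\frac{d_i}8\Bigr)+W\sigma+(2-a)d_i-\frac{WV_{-i}}4.
\]
Put $\theta=(1-W)/4$, so that $1-\theta-W/4=3/4$. Since $V_{-i}\le V$, the lemma follows from
\begin{equation}\label{eq:core}
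 W\sigma-H_i\le(1-\theta)V_{-i}+\frac3{16}d_i.
\end{equation}

If $\sigma=V_{-i}$, then~\eqref{eq:core} holds because $W\le1-\theta$. Suppose instead that $\sigma=\rho_i-d_i$. Let $s\in U\setminus\{i\}$ and $p=p_{si}$. If $p<1$, then~\eqref{eq:taper} gives $\rho_i\le(1+p/4)(d_i+d_s)$. Also $\pos{d_s-ad_i}\ge\theta(d_s-2d_i)$. Hence, for $p<1$ and trivially for $p=1$,
\begin{align*}
 (1-p)\bigl(\sigma-\pos{d_s-ad_i}\bigr)
 &\le(1-p)\Bigl(1-\theta+\frac p4\Bigr)d_s+\frac{p(1-p)}4d_i+2\theta(1-p)d_i\\
 &\le(1-\theta)d_s+\frac{d_i}{16}+2\theta(1-p)d_i.
\end{align*}
The last step uses $1-\theta\ge1/4$ and $p(1-p)\le1/4$. Multiply by $x_s$ and sum over $s$. Since $2\theta W=W(1-W)/2\le1/8$, we obtain~\eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Substitute Lemma~\ref{lem:key} and $P=ub+aV$ into~\eqref{eq:grouped}. The two terms $\pm u(1-u)b$ cancel, which leaves
\[
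 \tot{\Delta}\le V\Bigl(1-(1-u)a-ua+\frac u8+\frac34(1-u)+\frac{35}{16}-a\Bigr)
 =V\Bigl(\frac{63}{16}-2a-\frac{5u}8\Bigr).
\]
Since $2a=63/16-u/2$, the right side equals $-uV/8\le0$.
\end{proof}

\subsection{Paying for the Bias and Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}(b)]
Write $\omega=(1-\eta)+\eta\mathbf 1_{\beta\le0}$. Lemma~\ref{lem:drift}, inequality~\eqref{eq:oneop}, and $\mathbf 1_{\beta\le0}\le\omega$ give
\[
 \tot{\omega\Delta}=(1-\eta)\tot{\Delta}+\eta\tot{\mathbf 1_{\beta\le0}\,\Delta}\le4\eta r\,\tot{\omega\,x(S)}.
\]
Let $X$ be the total $x$-mass of the closed facilities. It starts at $0$, and the operation $(q,S)$ increases it by $x(S)$. So the last display says that $P-4\eta rX$ is a supermartingale, and it is bounded. By optional stopping and Lemmas~\ref{lem:ends} and~\ref{lem:term},
\[
 \E[d(j,O)]\le\alpha V_j+4\eta r\sum_{i\in F_j}x_i\Pr[\,i\text{ ends up closed}\,]\le\alpha V_j+8\eta L_j.\qedhere
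\]
\end{proof}

\section{Putting It All Together}\label{sec:final}

In both proofs we may assume that $\varepsilon\le1/12$ is rational. We obtain the ratio $\alpha+O(\varepsilon)$ and then rescale $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
A \emph{trial} applies Theorem~\ref{thm:pre} and then rounds $(x',y')$ by Theorem~\ref{thm:round} with $\eta=\varepsilon^3$. Its output satisfies
\[
 \E[\cost(O)]\le\Bigl(\frac{\alpha}{1-6\varepsilon}+\frac{16\eta}{\varepsilon^2}\Bigr)\LP\le(\alpha+40\varepsilon)\,\LP.
\]
By Markov's inequality, $\cost(O)\le(\alpha+41\varepsilon)\,\LP$ with probability at least $\varepsilon/6$. (If $\LP=0$, this holds almost surely.) Let $s=\lceil8\varepsilon^{-6}\ln(12/\varepsilon)\rceil$. Then $|O|>k+s$ with probability at most $\varepsilon/12$. So a trial meets both the cost bound and the bound $|O|\le k+s$ with probability at least $\varepsilon/12$. Both bounds can be checked, and we repeat independent trials until one meets them.
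\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm of Theorem~\ref{thm:pseudo} meets its guarantee on every run, and $\LP\le\OPT$. It can therefore serve as $\mathcal A$ in Theorem~\ref{thm:LS}, with $\tau=\varepsilon$. The resulting algorithm always returns at most $k$ facilities of cost at most $(\alpha+2\varepsilon)\,\OPT$, and its expected running time is bounded by a polynomial $T$ in the input size.

If it has not finished after $T/\varepsilon$ steps, stop it and return the $6$-approximate solution of~\cite{JV01}. This happens with probability at most $\varepsilon$. The running time is now polynomial in the worst case, at most $k$ facilities are always opened, and the expected cost is at most $(\alpha+8\varepsilon)\,\OPT$.
\end{proof}

\begin{thebibliography}{BGH$^+$26b}

\bibitem[AGK$^+$04]{AGK04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
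Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem[BCF$^+$26a]{BCF26a}
R.-D.~Buhai, V.~Cohen-Addad, H.~Fleischmann, A.~Gupta, A.~Jub\'es Monforte, M.~R.~Pittu, M.~Stouras, O.~Svensson, and L.~Vogl.
A better-than-2 approximation for $k$-median, Part~I: The power of general bids.
arXiv:2610.18144, 2026.

\bibitem[BCF$^+$26b]{BCF26b}
R.-D.~Buhai, V.~Cohen-Addad, H.~Fleischmann, A.~Gupta, A.~Jub\'es Monforte, M.~R.~Pittu, M.~Stouras, O.~Svensson, and L.~Vogl.
A better-than-2 approximation for $k$-median, Part~II: Stable instances.
arXiv:2610.17172, 2026.

\bibitem[BGH$^+$26a]{BGH26a}
J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang.
$k$-Clustering via iterative randomized rounding.
In \emph{FOCS}, 2026. arXiv:2604.06046.

\bibitem[BGH$^+$26b]{BGH26b}
J.~Byrka, Y.~Guo, Y.~S.~Hu, S.~Li, Y.~Shin, P.~Vajanopath, C.~Wan, and Z.~Wang.
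Iterative randomized rounding for $k$-median in general and Euclidean metrics.
arXiv:2610.31229, 2026.

\bibitem[CGL$^+$25]{CGL25}
V.~Cohen-Addad, F.~Grandoni, E.~Lee, C.~Schwiegelshohn, and O.~Svensson.
A $(2+\varepsilon)$-approximation algorithm for metric $k$-median.
In \emph{STOC}, 2025.

\bibitem[CGTS02]{CGTS02}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B.~Shmoys.
A constant-factor approximation algorithm for the $k$-median problem.
\emph{J. Comput. Syst. Sci.}, 65(1), 2002.

\bibitem[CL12]{CL12}
M.~Charikar and S.~Li.
A dependent LP-rounding approach for the $k$-median problem.
In \emph{ICALP}, 2012.

\bibitem[HMM26]{HMM26}
M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni.
Metric facility location at the approximation threshold.
arXiv:2611.35229, 2026.

\bibitem[JMS02]{JMS02}
K.~Jain, M.~Mahdian, and A.~Saberi.
A new greedy approach for facility location problems.
In \emph{STOC}, 2002.

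\bibitem[JV01]{JV01}
K.~Jain and V.~V.~Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{J. ACM}, 48(2), 2001.

\bibitem[LS16]{LS16}
S.~Li and O.~Svensson.
Approximating $k$-median via pseudo-approximation.
\emph{SIAM J. Comput.}, 45(2), 2016. arXiv:1211.0243.

\bibitem[Ope26a]{Ope26a}
OpenAI.
The approximation threshold for metric $k$-median.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Ope26b]{Ope26b}
OpenAI.
Single-exponential recovery and bounded-price strictness for metric $k$-median.
Preprint, \url{https://github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
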